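\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quantum Lower Bounds for the $k$-sum Problem\\ over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belovs and \v Spalek proved that $\Omega(n^{k/(k+1)})$ quantum queries are needed to decide whether $k$ out of $n$ elements of an Abelian group have a given sum, if the group has order at least $n^k$. We show that order $3n^{k-1}$ suffices for every group, and that order $n^{k\ln 2+o(k)}$ suffices for cyclic groups. For 3-sum, we prove the nearly tight bound $\Omega(n^{3/4-\eps})$ already for the cyclic group of order $n$.
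\end{abstract}

\section{Introduction}

Quantum query lower bounds are usually easiest to prove over a large alphabet, where a uniformly random string is a negative input. Element distinctness is the standard example. The $\Omega(n^{2/3})$ bound of Aaronson and Shi~\cite{AS} needs $\Omega(n^2)$ symbols. Ambainis~\cite{Amb05} reduced this number to $n$ with the polynomial method, and Rosmanis~\cite{Ros} later did the same with the adversary method.

We study the same question for the \emph{$k$-sum problem}. A finite Abelian group $\G$, a target $\tau\in\G$ and a constant $k\ge2$ are fixed. An input $x\in\G^n$ is positive if its entries in some $k$ distinct positions add up to $\tau$. A quantum walk solves the problem in $O(n^{k/(k+1)})$ queries~\cite{Amb07,CE}. Belovs and \v Spalek~\cite{BS} proved the matching lower bound for $|\G|\ge n^k$, and asked whether this requirement can be relaxed. It was lowered to $2\binom nk$ in~\cite{BR,ABK}. The recent elementary proof by Ambainis, Kokainis and Vihrovs~\cite{AKV} again assumes $|\G|\ge n^k$. To our knowledge, the exponent $k$ has not been reduced for any $k\ge3$. We reduce it for all $k$. Our results hold for every target $\tau$.

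\begin{theorem}\label{thm:groups}
For a fixed $k$, the $k$-sum problem requires $\Omega(n^{k/(k+1)})$ quantum queries whenever $|\G|\ge3n^{k-1}$.
\end{theorem}

In a cyclic group the exponent can be reduced by a constant factor.

\begin{theorem}\label{thm:cyclic}
For a fixed $k$, the $k$-sum problem over $\Z_q$ requires $\Omega(n^{k/(k+1)})$ quantum queries in each of the following cases:
\begin{itemize}
\item[(a)] $q\ge n^{k\ln2+C\sqrt{k\ln k}}$, where $C$ is an absolute constant;
\item[(b)] $k$ is odd and $q\ge n^{k-2+1/(k+1)+\eps}$ for a constant $\eps>0$.
\end{itemize}
\end{theorem}

Thus $q\ge n^{0.7k}$ suffices for all large $k$, and $q\ge n^{5/4+\eps}$ suffices for $k=3$. At an arbitrarily small cost in the exponent, the alphabet for 3-sum can be made linear.

\begin{theorem}\label{thm:three}
For every $\eps>0$ and all $n,q$ larger than a constant depending on $\eps$, the 3-sum problem over $\Z_q$ requires $\Omega\bigl(\sqrt n\,\min\{n,q\}^{1/4-\eps}\bigr)$ quantum queries. In particular, it requires $\Omega(n^{3/4-\eps})$ queries for $q\ge n$.
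\end{theorem}

For comparison, Behrend's construction~\cite{Beh} reduces 3-distinctness to 3-sum over an almost linear alphabet. This only gives the exponent $5/7$, which is tight for 3-distinctness~\cite{Bel12,Bel26,AKV}.

As in~\cite{BS}, the bound for arbitrary groups follows from a statement about orthogonal arrays.

\begin{definition}
A set $\cA\subseteq[q]^k$ is an \emph{orthogonal array} if every assignment to any $k-1$ coordinates extends to exactly one element of $\cA$. In the \emph{$k$-orthogonal array problem}, an array $\cA_S$ is fixed for each $k$-subset $S\subseteq[n]$, and $x\in[q]^n$ is positive if $x_S\in\cA_S$ for some $S$.
\end{definition}

The $k$-tuples with sum $\tau$ form an orthogonal array, so the next theorem implies Theorem~\ref{thm:groups}. It also determines, up to a factor $O(\log n)$, the alphabet size from which the lower bound holds for all arrays.

\begin{theorem}\label{thm:arrays}
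Fix $k$. If $q\ge3n^{k-1}$, the $k$-orthogonal array problem requires $\Omega(n^{k/(k+1)})$ quantum queries for every choice of the arrays. If $q\ln q<\binom nk/n$, then for some choice of the arrays all inputs are positive.
\end{theorem}

All our proofs start from the higher-order differences of~\cite{AKV}. Theorem~\ref{thm:arrays} needs only a short modification of their argument, in which we sum over negative inputs instead of averaging over all strings. Its second part shows that going polynomially below $n^{k-1}$ must use more than the array property. We spend part of the alphabet on labels that exclude most $k$-tuples from being solutions. The labels are visible, and an algorithm can use Grover search to collect symbols whose labels fit together. For Theorem~\ref{thm:cyclic}, we show that this gains nothing if the labels satisfy an inequality of Brascamp--Lieb type. For Theorem~\ref{thm:three}, we also hide the solution among symbols that are repeated at many different scales.

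\section{Differences of States}\label{sec:diff}

Consider a quantum algorithm with $T$ queries. By repetition, we may assume that its error is at most $4^{-k-1}$. Let $\psi_t(x)$ be its state on input $x$ after $t$ queries, let $P_i$ project on query index $i$, and let $P_I=\sum_{i\in I}P_i$. The oracle $O_x$ acts on the range of $P_i$ as a unitary that depends only on $x_i$. The state $\psi_0$ does not depend on $x$, and $\psi_{t+1}(x)$ is obtained from $O_x\psi_t(x)$ by an input-independent unitary. Unless stated otherwise, implicit constants may depend on $k$ and $\eps$, and $n$ is large.

A \emph{patch} $B$ is a set of positions together with new symbols for them. For a family $\mathcal B$ of disjoint patches and $U\subseteq\mathcal B$, let $x^U$ be $x$ with the patches in $U$ applied. Define
\[
D_{\mathcal B}\psi_t(x)=\sum_{U\subseteq\mathcal B}(-1)^{|\mathcal B\setminus U|}\psi_t(x^U).
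\]
When the patches are numbered, we identify them with their numbers. The following two lemmas restate arguments of~\cite{AKV}, with patches of arbitrary size allowed in the first.

\begin{lemma}\label{lem:query}
For $B\in\mathcal B$, let $u_B=P_BD_{\mathcal B\setminus\{B\}}\psi_t(x)$ and $v_B=P_BD_{\mathcal B\setminus\{B\}}\psi_t(x^{\{B\}})$. Then
\begin{itemize}
\item[(a)] $\|D_{\mathcal B}\psi_{t+1}(x)\|\le\|D_{\mathcal B}\psi_t(x)\|+2\sum_B\|u_B\|$,
\item[(b)] $\|D_{\mathcal B}\psi_{t+1}(x)\|^2\le\|D_{\mathcal B}\psi_t(x)\|^2+4\sum_B\|u_B\|\,\|v_B\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=x^{\mathcal B}$. All the oracles involved agree outside the patches. On the range of $P_B$, the query turns $v_B-u_B$ into $O_yv_B-O_xu_B$. Hence the whole difference becomes $O_yD_{\mathcal B}\psi_t(x)+\sum_B(O_y-O_x)u_B$, which gives~(a). Part~(b) follows from $\|O_yv_B-O_xu_B\|^2-\|v_B-u_B\|^2\le4\|u_B\|\|v_B\|$.
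\end{proof}

A \emph{planted cube} is a random tuple $(x,B_1,\dots,B_k)$, where the $B_c$ are disjoint patches of one position each, $x^{[k]}$ is positive, and $x^U$ is negative for all $U\subsetneq[k]$.

\begin{lemma}\label{lem:cube}
If a planted cube satisfies $\E\|P_{B_c}D_{[k]\setminus\{c\}}\psi_t(x)\|^2\le\eta$ for all $c\in[k]$ and $t<T$, then $T\ge1/(4k\sqrt\eta)$.
\end{lemma}

\begin{proof}
The accepting part of $\psi_T(x^U)$ has norm at least $1-2^{-k-1}$ for $U=[k]$, and at most $2^{-k-1}$ otherwise. So $\|D_{[k]}\psi_T(x)\|\ge1/2$. Since $D_{[k]}\psi_0=0$, Lemma~\ref{lem:query}(a) bounds the expectation of this norm by $2kT\sqrt\eta$.
\end{proof}

\section{Proofs}

Section~\ref{sec:arrays} proves Theorem~\ref{thm:arrays}. In Section~\ref{sec:labels} we introduce labels, and in Section~\ref{sec:spread} we give a condition under which they do not help the algorithm. Sections~\ref{sec:odd} and~\ref{sec:large} construct labels for the two parts of Theorem~\ref{thm:cyclic}. Finally, Sections~\ref{sec:scales} and~\ref{sec:three} prove Theorem~\ref{thm:three}.

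\subsection{Orthogonal arrays}\label{sec:arrays}

Assume $q\ge3n^{k-1}$. Let $\cN_j$ be the set of tuples $(x,B_1,\dots,B_j)$ with disjoint one-position patches such that all $2^j$ strings $x^U$ are negative. A patch may write the symbol that is already there. The set $\cN_0$ of negative inputs is non-empty: if the symbols are chosen one by one, at most $\binom{n-1}{k-1}<q$ are forbidden at each step. Put
\[
Z_j(t)=\sum_{\cN_j}\|D_{[j]}\psi_t(x)\|^2,\qquad\text{so that } Z_0(t)=|\cN_0|.
\]
Deleting $B_c$ maps $\cN_j$ into $\cN_{j-1}$. Given the image and the position of $B_c$, there are at most $q$ preimages. Summing over this position gives $\sum_{\cN_j}\|u_{B_c}\|^2\le qZ_{j-1}(t)$. The same bound holds for $v_{B_c}$, because exchanging the symbol of $B_c$ with the symbol it overwrites is a bijection of $\cN_j$. By Lemma~\ref{lem:query}(b), $Z_j(t+1)\le Z_j(t)+4jqZ_{j-1}(t)$. Induction gives
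\begin{equation}\label{eq:Z}
Z_j(t)\le(4qt)^j|\cN_0|.
\end{equation}

Let $\mathcal P$ be the set of tuples $(x,B_1,\dots,B_k)$ in which the patches write an element $a\in\cA_S$ on some $k$-set $S$, and $x^U$ is negative for all $U\subsetneq[k]$. To count them, fix $x\in\cN_0$ and $S$, and choose $a\in\cA_S$ uniformly. If the condition fails, there are a non-empty $S''\subsetneq S$ and a $k$-set $S'\supseteq S''$ such that writing $a_{S''}$ into $x$ produces an element of $\cA_{S'}$ on $S'$. Since $a_{S''}$ is uniform, each such event has probability $1/q$. The number of events is
\[
\sum_{j=1}^{k-1}\binom kj\binom{n-j}{k-j}=\Bigl(\frac k{(k-1)!}+o(1)\Bigr)n^{k-1}\le\frac{3q}4 .
\]
Hence $|\mathcal P|=\Omega(n^kq^{k-1}|\cN_0|)$.

A uniform element of $\mathcal P$ is a planted cube. In it, the symbol of $B_c$ is determined by its position and the other patches. Therefore, by~\eqref{eq:Z},
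\[
\E\|P_{B_c}D_{[k]\setminus\{c\}}\psi_t(x)\|^2\le Z_{k-1}(t)/|\mathcal P|=O(T^{k-1}/n^k).
\]
Lemma~\ref{lem:cube} gives $T^{k+1}=\Omega(n^k)$.

For the second statement, let $\cA_S$ consist of the tuples with sum $\tau_S$ modulo $q$, where the $\tau_S$ are independent and uniform. The expected number of negative inputs is $q^n(1-1/q)^{\binom nk}$, which is less than 1 if $q\ln q<\binom nk/n$. This proves Theorem~\ref{thm:arrays}.

\subsection{Labels}\label{sec:labels}

Let $\cR\subseteq[m]^k$ be a non-empty relation. Its \emph{degree} $\Delta$ is the largest number of its tuples that share a given entry in a given coordinate. We say that $\cR$ has \emph{width} $Q$ if there are maps $g_c\colon[m]\to\{0,\dots,Q-1\}$ and an integer $\theta$ such that
\[
h\in\cR\iff g_1(h_1)+\dots+g_k(h_k)=\theta .
\]
A non-empty intersection of relations of widths $Q$ and $Q'$ has width $kQQ'$, as the maps $g_c+kQg'_c$ show.

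The \emph{$(\cR,p)$-problem} has alphabet $\{\bot\}\cup([k]\times[m]\times\Z_p)$. We call $\bot$ the \emph{blank}, and say that $(c,h,y)$ has \emph{colour} $c$, \emph{label} $h$ and \emph{value} $y$. A \emph{solution} consists of symbols $(1,h_1,y_1),\dots,(k,h_k,y_k)$ with $(h_1,\dots,h_k)\in\cR$ and $\sum_cy_c=0$. A string of length $n$ is positive if it contains a solution.

\begin{lemma}\label{lem:encode}
If $\cR$ has width $Q$ and $q/(Qp)$ exceeds a constant depending on $k$, then the $(\cR,p)$-problem reduces to $k$ instances of the $k$-sum problem over $\Z_q$, with any given target. The reduction encodes each symbol separately.
\end{lemma}

\begin{proof}
Treat values as integers in $[0,p)$. For each $j\in\{0,\dots,k-1\}$, we test for a solution with $\sum_cy_c=jp$. Give the blank the code 0, and give $(c,h,y)$ the code
\[
k^2Qp\,(k+1)^{c-1}+kp\,g_c(h)+y .
\]
No carries occur between these fields when $k$ codes are added. So there is an integer $\tau_0$ such that $k$ codes have sum $\tau_0$ exactly when they form a solution of the required kind.

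Write $\tau=k^2\tau_0+k\alpha+\alpha'$ with $0\le\alpha'<k$. Multiply every code by $k^2$, add $\alpha$, and add a further $\alpha'$ if the colour is 1. Consider $k$ symbols whose old codes have sum $z$, and of which $n_1$ have colour 1. Their new codes have sum $\tau+k^2(z-\tau_0)+(n_1-1)\alpha'$. This differs from $\tau$ by less than $q$, and $|(n_1-1)\alpha'|<k^2$. As $z=\tau_0$ implies $n_1=1$, the sum is $\tau$ modulo $q$ if and only if $z=\tau_0$.
\end{proof}

\subsection{Spread relations}\label{sec:spread}

Let $d=n^{1/(k+1)}$ and $T_0=d^k=n/d$. The norm $\|f\|_2$ of a function on a finite set is taken with respect to the uniform probability measure.

\begin{definition}
A relation $\cR\subseteq[m]^k$, depending on $n$, is \emph{spread} if
\[
\E_{h\in\cR}\prod_{c\in U}f_c(h_c)=O(\sigma^{|U|})
\]
for all $U\subsetneq[k]$, all $\sigma\ge1/d$ and all $f_c\colon[m]\to[0,1]$ with $\|f_c\|_2\le\sigma$.
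\end{definition}

\begin{lemma}\label{lem:spread}
Suppose $m\le T_0$ and $\cR\subseteq[m]^k$ is spread, with width $Q$ and degree $\Delta$. Then the $k$-sum problem over $\Z_q$ requires $\Omega(T_0)$ queries once $q$ exceeds a constant multiple of $Q\Delta(n/m)^{k-1}$.
\end{lemma}

Put $p=2k\Delta\lceil n/m\rceil^{k-1}$. By Lemma~\ref{lem:encode}, it is enough to consider an algorithm for the $(\cR,p)$-problem, and we may assume $T\le T_0$. Let $\Sigma$ be a set of \emph{slots}, with $\lceil n/m\rceil$ slots for each colour and label. An \emph{assignment} $y\colon\Sigma\to\Z_p$ gives values to the slots, and so turns $x\in\Sigma^n$ into an input.

We first estimate what the algorithm learns about a uniform $x\in\Sigma^n$ when $y$ is fixed. We use Zhandry's recording technique~\cite{Zha}. Let $\E_i$ denote averaging over $x_i$, and let
\[
\psi_t^S=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i\;\psi_t .
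\]
This function depends only on $x_S$, and $\psi_t=\sum_S\psi_t^S$ is an orthogonal decomposition. The \emph{database} is the random pair $(S,x_S)$ with probabilities $|\Sigma|^{-|S|}\|\psi_t^S(x_S)\|^2$. Let $\ell_c(h)$ be the number of entries of $x_S$ with colour $c$ and label $h$, and let
\[
\Phi=\Bigl(T_0^2+m\sum_{c,h}\ell_c(h)^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:database}
For $t\le T_0$ we have (a) $\E\,\Phi^{k-1}=O(T_0^{k-1})$, and (b) $\E\,2^{\ell_c(h)}\le e^{2n/m}$ for all $c,h$.
\end{lemma}

\begin{proof}
The quantity $\E\,\Phi^{k-1}$ is a quadratic form in $\psi_t$. It equals $T_0^{k-1}$ at $t=0$, is preserved by input-independent unitaries, and is additive over the ranges of the $P_i$. We show that a query multiplies it by at most $1+O(1/T_0)$.

On the range of $P_i$, the query commutes with $\E_j$ for $j\ne i$. So we may fix the database outside position $i$ and consider the corresponding component $f(x_i)$ of $P_i\psi_t$. Let $\Phi$ and $\ell_c(h)$ refer to this partial database, and let $w=\Phi^{k-1}$. Adding an entry $x_i$ with colour $c$ and label $h$ increases $\Phi^2$ by $m(2\ell_c(h)+1)\le2\Phi^2$. Hence it increases $w$ by
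\[
\gamma(x_i)=O\bigl(wm(2\ell_c(h)+1)/\Phi^2\bigr).
\]
The mean of $(m\ell_c(h))^2$ over $x_i$ is at most $\Phi^2$, and $m\le T_0\le\Phi$. Thus $\|\gamma\|_2=O(w/T_0)$. The contribution of $f$ to the quadratic form is
\[
w\|\E f\|^2+\E\bigl[(w+\gamma)\|f-\E f\|^2\bigr]
=\E\bigl[(w+\gamma)\|f\|^2\bigr]-2\,\mathrm{Re}\,\E\bigl[\gamma\langle f,\E f\rangle\bigr]+\|\E f\|^2\,\E\gamma .
\]
The left side is at least $w\,\E\|f\|^2$. The query preserves each $\|f(x_i)\|$, so it preserves the first term on the right. The other two terms are together at most $3\|\gamma\|_2\,\E\|f\|^2$ in absolute value, both before and after the query. This proves~(a).

For~(b), let $\chi$ be the indicator of the slots with colour $c$ and label $h$. The form $\E\,2^{\ell_c(h)}$ is the $n$-th tensor power of the positive form
\[
\E\|f\|^2+\E\bigl[\chi\|f-\E f\|^2\bigr]\le\E\bigl[(1+2\chi+2\E\chi)\|f\|^2\bigr].
\]
Tensor powers preserve inequalities between positive forms, and $\|\psi_t(x)\|=1$ for every $x$. So $\E\,2^{\ell_c(h)}\le(1+4/(km))^n\le e^{2n/m}$.
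\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Choose $h\in\cR$ uniformly. For each $c$, choose a uniform \emph{special} slot $a_c$ with colour $c$ and label $h_c$. Choose distinct positions $i_1,\dots,i_k$ uniformly, and let $B_c$ write $a_c$ at $i_c$. We complete this choice in two ways.
\begin{itemize}
\item In the \emph{planted} distribution, $y$ is uniform among the assignments for which $(a_1,\dots,a_k)$ is the only tuple of slots forming a solution, and $x$ is a uniform string of non-special slots. This is a planted cube.
\item In the \emph{free} distribution, $y$ is uniform among the assignments without solutions, and $x$ is uniform in $\Sigma^n$.
\end{itemize}
We check the condition of Lemma~\ref{lem:cube} for $c=k$. The other colours are treated in the same way.

First we compare the two distributions. Each slot lies in at most $p/(2k)$ tuples of slots whose labels are in $\cR$. Fix the special slots, and let $Y$ be the number of solution-free assignments to the other slots. A greedy choice shows that $Y>0$. Extend one of these assignments by uniform special values with sum zero. Any $k-1$ of these values are independent, so each other tuple through a special slot becomes a solution with probability at most $1/p$. Thus there are at least $Yp^{k-1}/2$ planted assignments. Each is determined by its restriction to $\Sigma\setminus\{a_k\}$. This restriction has at least $p/2$ solution-free extensions, and there are at most $Yp^k$ solution-free assignments in total. So its planted probability is at most 4 times its free probability. Also, a uniform $x\in\Sigma^n$ avoids the special slots with probability at least $(1-1/n)^n\ge1/4$.

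In the planted distribution, $D_{[k-1]}\psi_t(x)$ depends on neither $y(a_k)$ nor $i_k$. Averaging over $i_k$, we get
\begin{equation}\label{eq:free}
\E_{\rm planted}\|P_{B_k}D_{[k-1]}\psi_t(x)\|^2\le\frac{16}{n-k+1}\,\E_{\rm free}\|D_{[k-1]}\psi_t(x)\|^2 .
\end{equation}

Now fix $y$ in the free distribution. Let $I=\{i_1,\dots,i_{k-1}\}$ and $\phi_I=\sum_{S\supseteq I}\psi_t^S$. The difference $D_{[k-1]}$ annihilates the other components of $\psi_t$. So it suffices to bound $\E\|\phi_I(x^U)\|^2$ for each $U\subseteq[k-1]$. Given the positions, the density of $x^U$ at a string $z$, relative to the uniform measure, is
\[
(km)^{|U|}\Pr_{h\in\cR}\bigl[z_{i_c}\text{ has colour $c$ and label $h_c$ for all }c\in U\bigr].
\]
It depends only on $z_I$, and the functions $\psi_t^S$ with $S\supseteq I$ remain orthogonal when $z_I$ is fixed. Averaging over the positions therefore gives
\begin{equation}\label{eq:count}
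\E\|\phi_I(x^U)\|^2\le\frac{O(1)}{n^{k-1}}\;\E_{(S,x_S)}\Bigl[|S|^{k-1-|U|}\;\E_{h\in\cR}\prod_{c\in U}m\ell_c(h_c)\Bigr].
\end{equation}
By Lemma~\ref{lem:database}(b), some $\ell_c(h)$ exceeds $5n/m$ with probability at most $km\,e^{-n/m}\le km\,e^{-d}$. The bracket in~\eqref{eq:count} is polynomial in $n$, so this event contributes $o(1)$ to its expectation. Outside this event, apply the definition of a spread relation to $f_c=m\ell_c/(5n)$ and $\sigma=\Phi/n\ge1/d$. Together with $|S|\le\sqrt k\,\Phi$, it shows that the bracket is $O(\Phi^{k-1})$.

By Lemma~\ref{lem:database}(a), the right side of~\eqref{eq:free} is $O(T_0^{k-1}/n^k)=O(T_0^{-2})$. Lemma~\ref{lem:cube} gives $T=\Omega(T_0)$.
\end{proof}

\subsection{Labels for odd $k$}\label{sec:odd}

Let $k=2s+1$. We adapt the constructions of progression-free sets by Behrend~\cite{Beh} and Rankin~\cite{Ran}. Fix a large constant integer $\beta$. The labels are the $m=M^\beta$ vectors in $[M]^\beta$. The relation $\cR$ consists of the tuples of labels of the form $(F(1),\dots,F(k))$, where $F$ is an $\mathbb R^\beta$-valued polynomial of degree less than $s$.

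Any $s$ entries determine such a tuple, so $\Delta\le m^{s-1}$. Polynomials whose coefficients are positive integers up to a small constant times $M$ show that $|\cR|=\Omega(m^s)$. Given $U\subsetneq[k]$, extend it to a set of $2s$ colours, putting $f_c=1$ for the new ones, and split this set into halves. Each half determines the tuple, so the Cauchy--Schwarz inequality gives
\[
\sum_{h\in\cR}\prod_{c\in U}f_c(h_c)\le m^s\prod_{c\in U}\|f_c\|_2 .
\]
Hence $\cR$ is spread.

A tuple of labels comes from a polynomial $F$ of degree at most $s$ if and only if its $s$ finite differences of order $s+1$ vanish. These are $s\beta$ scalar equations, each of width $O(M)$. For such a tuple,
\[
\sum_{c=1}^k(-1)^{c-1}\binom{2s}{c-1}\|h_c\|^2=(2s)!\,\|F_s\|^2,
\]
where $F_s$ is the coefficient of degree $s$ and the norms are Euclidean. So one more equation, of width $O(M^2)$, expresses $F_s=0$. Altogether,
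\begin{equation}\label{eq:width}
Q=O(m^{s+2/\beta}).
\end{equation}
Thus $Q\Delta(n/m)^{k-1}=O(n^{k-1}m^{-1+2/\beta})$. Take $M=\lfloor T_0^{1/\beta}\rfloor$ and $\beta>2/\eps$. Lemma~\ref{lem:spread} then gives Theorem~\ref{thm:cyclic}(b).

\subsection{Labels for large $k$}\label{sec:large}

For $k$ below any absolute constant, Theorem~\ref{thm:cyclic}(a) follows from Theorem~\ref{thm:groups} by increasing $C$. So let $k$ be large, and put
\[
\kappa=\lceil\sqrt{k\ln k}\rceil,\quad R=\lfloor(k-4\kappa-1)\ln d\rfloor,\quad A=e^R,\quad\zeta=d^{-\kappa},\quad m=\lfloor T_0\rfloor .
\]
Then $AR\zeta^{-4}=o(m)$.

Let $X=[\kappa]^R$, with uniform probability measure $\mu$. Call $\kappa$ points of $X$ \emph{compatible} if they are pairwise different in every coordinate. Random points are compatible with probability $\delta=(\kappa!/\kappa^\kappa)^R$. Let $W$ be $1/\delta$ times the indicator of compatibility. We extend $W$ multilinearly to measures on $X$, identifying a point with its unit mass.

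Compatibility is cheap to encode. For $\omega\in X$, let $g(\omega)=\sum_{j=1}^R2^{\kappa(j-1)+\omega_j-1}$. Then
\begin{equation}\label{eq:binary}
\text{$\kappa$ points are compatible}\iff\text{their values of $g$ add up to }2^{\kappa R}-1 .
\end{equation}
Indeed, a sum of $\kappa R$ powers of two has $\kappa R$ ones in its binary expansion only if the powers are distinct. The saving in the alphabet comes from the gap between $2^{\kappa R}$ and $1/\delta$, which is roughly $e^{\kappa R}$.

Carlen, Lieb and Loss~\cite{CLL} proved that $\E_\pi\prod_cf_c(\pi(c))\le\prod_c\|f_c\|_2$ for a uniform permutation $\pi$ of $[\kappa]$ and non-negative functions $f_1,\dots,f_\kappa$ on $[\kappa]$. Applying this to the $R$ coordinates in turn gives, for non-negative functions on $X$,
\begin{equation}\label{eq:CLL}
W(f_1\mu,\dots,f_\kappa\mu)\le\prod_c\|f_c\|_2 .
\end{equation}

The set $X$ has far more than $T_0$ elements, so it cannot serve as the set of labels in Lemma~\ref{lem:spread}. We pass to a random sample, using a transference argument in the spirit of Conlon and Gowers~\cite{CG}.

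\begin{lemma}\label{lem:sample}
There is a relation $\cR_0\subseteq[m]^\kappa$ of width $2^{\kappa R}$ and degree $O(\delta m^{\kappa-1})$ such that, for all $f_c\colon[m]\to[0,1]$,
\[
\E_{h\in\cR_0}\prod_{c=1}^\kappa f_c(h_c)=O\Bigl(\zeta+\prod_{c=1}^\kappa\|f_c\|_2\Bigr).
\]
\end{lemma}

\begin{proof}
Choose points $\omega_c(h)\in X$ independently and uniformly, for $c\in[\kappa]$ and $h\in[m]$. Let $\nu_c$ be the empirical probability measure of the list $\omega_c(1),\dots,\omega_c(m)$. Let $\cR_0$ consist of the tuples $h$ for which $\omega_1(h_1),\dots,\omega_\kappa(h_\kappa)$ are compatible. Its width is given by~\eqref{eq:binary}. We need two properties of the sample, each of which holds with probability $1-o(1)$.

The first property is that
\begin{equation}\label{eq:codegree}
W(\rho_1,\dots,\rho_\kappa)\le2^iA^{j-1}
\end{equation}
whenever $j\ge1$ of the arguments are points, $i$ of them are the corresponding measures $\nu_c$, and the rest are $\mu$. For $i=0$, the left side is either zero or
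$\bigl(\kappa^j(\kappa-j)!/\kappa!\bigr)^R\le(j^j/j!)^R\le A^{j-1}$.
Now reveal the lists one at a time, assuming~\eqref{eq:codegree} for those already revealed. Replacing an argument $\mu$ by the new $\nu_c$ gives an average of $m$ independent terms in $[0,2^iA^j]$ with mean at most $2^iA^{j-1}$. By the Chernoff bound, it exceeds $2^{i+1}A^{j-1}$ with probability at most $e^{-m/(3A)}$. There are only $n^{O(1)}$ inequalities, and $m/A\ge d$, so a union bound applies. The case $j=1$ of~\eqref{eq:codegree} gives the degree bound.

For the second property, let $s=\lceil A/\zeta^2\rceil$. Let $\cF$ be the family of functions
\[
\omega\mapsto\min\{2^\kappa,W(\omega,\rho_2,\dots,\rho_\kappa)\},
\]
where each $\rho_c$ is $1/s$ times a sum of at most $s$ unit masses. Since $W$ is symmetric, the place of the free argument is immaterial. We have $\ln|\cF|=O(sR)=o(m\zeta^2)$. By the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas}, the empirical distribution function of $m$ independent samples is uniformly within $\zeta$ of the true one, except with probability $2e^{-2m\zeta^2}$. So we may assume that, for every $c$ and every function in $\cF$, its distribution functions under $\nu_c$ and $\mu$ differ by at most $\zeta$.

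Fix a sample with both properties. Given the $f_c$, let $\rho_c\le\nu_c$ be the measure that puts mass $f_c(h)/m$ at $\omega_c(h)$ for each $h$. In $W(\rho_1,\dots,\rho_\kappa)$, we replace the $\rho_c$ one at a time by measures $\bar f_c\mu$ with $0\le\bar f_c\le1$ and $\|\bar f_c\|_2\le\|f_c\|_2$. Each step will change the value by $O(\zeta)$.

At step $c$, let $F(\omega)$ be the value of $W$ with the point $\omega$ in place $c$ and the current measures elsewhere. By~\eqref{eq:codegree}, $F\le2^\kappa$. Each of these measures has mass at most 1. Replace each by the average of $s$ independent draws from it, where a draw is the zero measure with the remaining probability. This gives an unbiased estimate of $F(\omega)$, which is an average of $s^{\kappa-1}$ terms. Consider the pairs of terms that share their draws in exactly the places of a set $J$. They are independent if $J$ is empty. Otherwise, they form a fraction at most $s^{-|J|}$ of all pairs. Their covariance is at most $2^\kappa A^{|J|}F(\omega)$, because, given the shared draws, each term has expectation at most $2^\kappa A^{|J|}$ by~\eqref{eq:codegree}. So the variance is $O(A/s)=O(\zeta^2)$ for every $\omega$. Truncation at $2^\kappa$ does not increase the error. Hence some $\tilde F\in\cF$ is within $O(\zeta)$ of $F$ in both $L^1(\mu)$ and $L^1(\nu_c)$.

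Couple a uniform $h\in[m]$ with $\omega\sim\mu$ by matching the quantiles of $\tilde F(\omega_c(h))$ and $\tilde F(\omega)$. The second property gives $\E|\tilde F(\omega_c(h))-\tilde F(\omega)|\le2^\kappa\zeta$, and so $\E|F(\omega_c(h))-F(\omega)|=O(\zeta)$. The function $\bar f_c(\omega)=\E[f_c(h)\mid\omega]$ is then as required.

After the last step,
\[
\frac1{\delta m^\kappa}\sum_{h\in\cR_0}\prod_cf_c(h_c)=W(\bar f_1\mu,\dots,\bar f_\kappa\mu)+O(\zeta).
\]
If all $f_c$ equal 1, then so do all $\bar f_c$, which shows that $|\cR_0|=(1+o(1))\delta m^\kappa$. The lemma now follows from~\eqref{eq:CLL}.
\end{proof}

Let $k'=\lfloor k/\kappa\rfloor$ and $\cR=\cR_0^{k'}\times[m]^{k-k'\kappa}$. A copy of $\cR_0$ that has $j$ colours in $U$ contributes a factor $O(\sigma^j+d^{-\kappa})=O(\sigma^j)$ when $\sigma\ge1/d$. Each remaining colour in $U$ contributes at most $\sigma$. So $\cR$ is spread. It has $Q=O(2^{\kappa Rk'})$ and $\Delta=O(\delta^{k'}m^{k-1})$, hence
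\[
Q\Delta(n/m)^{k-1}=O\Bigl(n^{k-1}\bigl(2^\kappa\kappa!/\kappa^\kappa\bigr)^{Rk'}\Bigr).
\]
In the rest of this paragraph the implicit constants are absolute. By Stirling's formula, $\ln(2^\kappa\kappa!/\kappa^\kappa)=-(1-\ln2)\kappa+O(\ln\kappa)$. Also $k'\kappa=k-O(\kappa)$ and $R=(1-O(\kappa/k))\ln n$. So the exponent of $n$ above is
\[
k\ln2+O\bigl(\kappa+(k/\kappa)\ln\kappa\bigr)=k\ln2+O(\sqrt{k\ln k}).
\]
Lemma~\ref{lem:spread} gives Theorem~\ref{thm:cyclic}(a).

\subsection{From single positions to blocks}\label{sec:scales}

For Theorem~\ref{thm:three} we need about $n$ labels, which is more than Lemma~\ref{lem:spread} allows. We compensate by repeating symbols. Repeated decoy symbols were suggested as a source of hardness for claw finding in~\cite{ABI}, and widely varying multiplicities appear in the dual polynomials of~\cite{BKT}. In this section we prove an inequality that does not involve algorithms. It bounds the effect of changing one position by high-order differences along larger sets.

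Fix constant integers $r,L\ge2$. Let $b\ge2$ be an integer, and $N=rb+1$. Implicit constants may now depend on $r$ and $L$, but not on $b$. Let $Z$ be a set of at least $N^{L+1}$ positions. For a distribution $\lambda$ on the non-negative integers, a sequence of \emph{$\lambda$-blocks} is obtained by drawing independent sizes from $\lambda$, and then choosing uniformly random disjoint subsets of $Z$ with these sizes.

For $s\in[r]$, take $sb+1$ such blocks and keep each independently with probability $1/2$. Let $\lambda_s$ be the distribution of the total size of the kept blocks. Let $\Lambda_0$ contain only the unit mass at 1, and let $\Lambda_{j+1}=\{\lambda_s:\lambda\in\Lambda_j,\ s\in[r]\}$. Then $|\Lambda_j|\le r^j$, and sizes drawn from a member of $\Lambda_j$ are at most $N^j$.

\begin{definition}
A \emph{probe} $\pi$ of \emph{level} $j\le L$ and \emph{order} $\rho\le r$ consists of $\lambda\in\Lambda_j$ and integers $n_0,\dots,n_\rho\ge0$ with sum at most $N$. It specifies disjoint random sets $C_0,\dots,C_\rho$, where $C_i$ is a union of $n_i$ blocks from one sequence of $\lambda$-blocks. For a function $\phi$ from subsets of $Z$ to a Hilbert space, let
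\[
D_C\phi(Y)=\phi(Y\cup C)-\phi(Y)\qquad\text{and}\qquad D_\pi\phi=D_{C_1}\cdots D_{C_\rho}\phi(C_0).
\]
A probe is \emph{terminal} if it has level less than $L$ and order $r$, or level $L$ and order 0.
\end{definition}

There are $O(b^{r+1})$ terminal probes, and the sets of a probe of level $j$ have size $O(b^{j+1})$.

\begin{lemma}\label{lem:scales}
Let $H_j$ be the sum of $\E\|D_\pi\phi\|^2$ over the terminal probes of level $j$. Then
\[
\E_{i\in Z}\|\phi(\{i\})-\phi(\emptyset)\|^2\le O(b^r)\sum_{j=0}^Lb^{-j}H_j .
\]
\end{lemma}

\begin{proof}
Let $\cE(\lambda)=\E\|\phi(A)-\phi(\emptyset)\|^2$ for a $\lambda$-block $A$. We have to bound $\cE$ on $\Lambda_0$. On $\Lambda_L$ it is at most $2H_L$. So it is enough to prove, for $\lambda\in\Lambda_j$ with $j<L$, that
\begin{equation}\label{eq:step}
\cE(\lambda)\le O(1/b)\sum_{s=1}^r\cE(\lambda_s)+O(b^r)H_j .
\end{equation}

Take $\lambda$-blocks $A_0,A_1,\dots,A_{rb}$. Divide $A_1,\dots,A_{rb}$ into $r$ groups of $b$ blocks, and keep each of these blocks independently with probability $1/2$. Let $C_i$ be the union of the kept blocks of group $i$, and let $C_U=\bigcup_{i\in U}C_i$. We have
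\[
\sum_{U\subseteq[r]}(-1)^{r-|U|}D_{A_0}\phi(C_U)=D_{C_1}\cdots D_{C_r}\phi(A_0)-D_{C_1}\cdots D_{C_r}\phi(\emptyset).
\]
Once we condition on which blocks are kept, both terms on the right come from terminal probes of level $j$. Isolating the term $U=\emptyset$ gives
\begin{equation}\label{eq:extrapolate}
\cE(\lambda)\le O(1)\sum_{U\ne\emptyset}\E\|D_{A_0}\phi(C_U)\|^2+O(H_j).
\end{equation}

By symmetry, consider $U=[s]$. For $z\in\{0,1\}^{\{0,\dots,sb\}}$, put $F(z)=\phi(\bigcup_{z_i=1}A_i)$, and let $\hat F(S)$ be the Fourier coefficients of $F$. The blocks are exchangeable, so
\begin{align*}
\E\|D_{A_0}\phi(C_U)\|^2&=4\,\E\sum_{S\ni0}\|\hat F(S)\|^2=\frac4{sb+1}\,\E\sum_S|S|\,\|\hat F(S)\|^2\\
&\le\frac{4r}b\,\E\sum_{S\ne\emptyset}\|\hat F(S)\|^2+4\,\E\sum_{|S|\ge r}\|\hat F(S)\|^2 .
\end{align*}
The first sum in the last line is at most $\E_z\|F(z)-F(0)\|^2$, whose expectation is $\cE(\lambda_s)$. The second is at most $\sum_{|J|=r}\sum_{S\supseteq J}\|\hat F(S)\|^2$. For each of the $O(b^r)$ sets $J$, the inner sum is $4^{-r}$ times the mean squared norm of the $r$-fold difference of $F$ in the coordinates $J$. When the other coordinates of $z$ are fixed, this difference comes from a terminal probe of level $j$. So the second sum has expectation $O(b^r)H_j$. With~\eqref{eq:extrapolate}, this proves~\eqref{eq:step}.
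\end{proof}

\subsection{The 3-sum problem over a linear alphabet}\label{sec:three}

Let $k=3$ and $p=1$, and take the relation of Section~\ref{sec:odd}, which is now equality of the three labels. A string is positive if some label occurs in all three colours. By~\eqref{eq:width} and Lemma~\ref{lem:encode}, this problem reduces to 3-sum over $\Z_q$ for some $m=\Theta(q^{\beta/(\beta+2)})$. Let $b$ be the largest integer with $b^{4L+3}\le c_0\min\{n,m\}$, where $c_0>0$ is a small constant, and let $K=b^L$. We may assume $T\le K\sqrt n$, since otherwise the bound~\eqref{eq:final} below already holds.

Divide the positions into three regions of nearly equal size, one for each colour. A \emph{type} consists of two different colours and a probe of order 0 for each of them. For every type whose probes have levels $j$ and $j'$, create $K^4/b^{\max\{j,j'\}}$ \emph{cells}. A cell has one set of positions in the region of each of its two colours, with size distributed as in the corresponding probe. All sizes are independent, and the sets are placed uniformly subject to being disjoint. Add one \emph{special} cell with no positions, and give all cells distinct uniformly random labels. The string $x$ has at each position of a cell the colour of the region and the label of the cell. It is blank elsewhere.

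There are $O(b^2)$ types, $O(b^2K^4)$ cells and $O(b^3K^4)$ non-blank positions. For small $c_0$, there are therefore enough labels, and each region has at least $n/4+N^{L+1}$ blanks. Let $B_c$ write the special label with colour $c$ at a uniform blank position of region $c$. No other cell uses three colours, so $(x,B_1,B_2,B_3)$ is a planted cube.

By symmetry, it suffices to check the condition of Lemma~\ref{lem:cube} for $c=3$. For sets $Y_1,Y_2$ of blank positions in regions 1 and 2, let $\phi_t(Y_1,Y_2)$ be the state $\psi_t$ on the string obtained by giving these sets to the special cell. Average over the position of $B_3$. Then condition on $x$ and the special label, and apply Lemma~\ref{lem:scales} to each argument of $\phi_t$. This gives
\begin{equation}\label{eq:pairs}
\E\|P_{B_3}D_{\{1,2\}}\psi_t(x)\|^2\le\frac{O(b^{2r})}n\sum_{\pi,\pi'}b^{-j-j'}\,\E\|D_\pi D_{\pi'}\phi_t\|^2 .
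\end{equation}
Here $\pi$ and $\pi'$ are terminal probes, of levels $j$ and $j'$, acting on the first and the second argument respectively. We bound the terms by a recursion of the kind used for $k$-distinctness in~\cite{Bel26,AKV}.

\begin{lemma}\label{lem:deep}
Let $j\le j'$ and $\xi=b^{j+j'+1}/K^2$. If $\pi$ has level $j$ and order $\rho$, and $\pi'$ has level $j'$ and order 0, then $\E\|D_\pi D_{\pi'}\phi_t\|^2=O(\xi^{1-2^{-\rho}})$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let $G_\rho$ be the maximum of this expectation over all such probes and times. Then $G_0=1$. For $\rho\ge1$, apply Lemma~\ref{lem:query}(b) to the patches $C_1,\dots,C_\rho$ of $\pi$. Let $B$ be one of them.

Given $x$, the special label, the other sets and the size of $B$, any position lies in $B$ with probability $O(b^{j+1}/n)$. Deleting $B$ leaves a probe of order $\rho-1$. Hence $\E\|u_B\|^2=O(b^{j+1}G_{\rho-1}/n)$.

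The vector $v_B$ is a signed sum of $2^{\rho-1}$ vectors $P_B\phi_t(Y_1,Y_2)$. In each of them $B\subseteq Y_1$, and $Y_1$ and $Y_2$ are distributed according to probes of order 0 and levels $j$ and $j'$. With these sets, the special cell is exchangeable with the $K^4/b^{j'}$ cells of the same type. Exchanging cells together with their labels does not change the string, and the cells occupy disjoint positions. So $\E\|P_{Y_1}\phi_t(Y_1,Y_2)\|^2\le b^{j'}/K^4$, and $\E\|v_B\|^2=O(b^{j'}/K^4)$.

Summing over the queries and using the Cauchy--Schwarz inequality,
\[
G_\rho=O\Bigl(T\sqrt{b^{j+j'+1}G_{\rho-1}/(nK^4)}\Bigr)=O\bigl(\sqrt{\xi G_{\rho-1}}\bigr).
\]
The lemma follows by induction on $\rho$.
\end{proof}

Consider a term of the sum in~\eqref{eq:pairs}. By symmetry, assume $j\le j'$. If $j=L$, both probes have order 0, and the term equals $K^{-2}$. Otherwise $\pi$ has order $r$. Expand $D_{\pi'}$ into at most $2^r$ probes of order 0, and apply Lemma~\ref{lem:deep}. Since $\xi\ge K^{-2}$, the term is
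\[
O\bigl(b^{-j-j'}\xi^{1-2^{-r}}\bigr)=O\bigl(bK^{-2+2^{1-r}}\bigr).
\]
There are $O(b^{2r+2})$ terms, so Lemma~\ref{lem:cube} applies with $\eta=O(b^{4r+3}K^{-2+2^{1-r}}/n)$. It gives
\begin{equation}\label{eq:final}
T=\Omega\bigl(\sqrt n\,K^{1-2^{-r}-(2r+2)/L}\bigr),\qquad\text{where}\quad K=\Omega\Bigl(\min\{n,q\}^{\frac L{4L+3}\cdot\frac\beta{\beta+2}}\Bigr).
\end{equation}
Choosing first $r$, and then $L$ and $\beta$, large enough in terms of $\eps$ proves Theorem~\ref{thm:three}.

\section{Open problems}

Theorem~\ref{thm:arrays} locates the alphabet threshold for arbitrary arrays, but we do not know it for cyclic groups. The constant $\ln2$ in Theorem~\ref{thm:cyclic} comes from one particular relation, and any spread relation with a smaller value of $Q\Delta/m^{k-1}$ would improve the theorem. Does $q=n^{o(k)}$ suffice, or is there a faster algorithm in this range? For $k=4$, does the lower bound hold polynomially below $q=n^3$?

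Can the $\eps$ in Theorem~\ref{thm:three} be removed, and is $\sqrt n\,q^{1/4}$ the right answer for $q<n$? The hard inputs in that theorem repeat symbols many times. Does the same bound hold when all entries are promised to be distinct and $q=n^{1+o(1)}$?

Finally, our labels are encoded with integer arithmetic. What is the threshold for groups of small exponent, such as powers of $\Z_2$?

\end{document}
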